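\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Big tiles in Burnside groups and Tarski monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a free Burnside group of large exponent, and in Olshanskii's Tarski monsters, every finite subset lies in a tile. More generally, this holds in any group with two elements all of whose relations contain sixth powers. It also holds in all locally graded groups, and the question for arbitrary groups reduces to finitely generated simple groups.
\end{abstract}

\maketitle

Let $\Gamma$ be a group. A non-empty finite set $T\subset\Gamma$ is called a {\em tile} if $\Gamma=\bigsqcup_{c\in C}cT$ for some set $C\subset \Gamma$ of {\em centers}. A left translate of a tile is a tile. A tile of a subgroup is a tile of $\Gamma$, since the cosets can be tiled one at a time. We are concerned with the following property, introduced by Chou \cite{Ch} and also known as {\em monotileability}.

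\medskip

$(P)$: Each finite subset of $\Gamma$ lies in some tile of $\Gamma$.

\medskip

(It is convenient to count singletons as tiles. This does not affect $(P)$ for non-trivial groups.)

\medskip

{\bf Example 1.} Finite subgroups are tiles, and so are right transversals of subgroups of finite index.

\medskip

{\bf Example 2.} Let $H\leq\Gamma$ have odd order, and let $T$ be a disjoint union of pairs $\{t,ts\}$ with $s\in H\setminus\{1\}$. Every translate of $T$ meets $H$ in an even number of points, so $T$ is not a tile. In particular, a group of odd exponent has no tile with two elements.

\medskip

{\bf Example 3.} A {\em Tarski monster} is an infinite simple group whose proper subgroups are all cyclic. Olshanskii \cite{Ol} constructed torsion-free ones, and ones of exponent $p$ for every large prime $p$. In the latter, Example 1 gives only tiles with $1$ or $p$ elements.

\bigskip

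Property $(P)$ has been established in the following cases.

\medskip

(i) It holds for abelian and for residually finite groups, and it is preserved by extensions and directed unions. Hence it holds for elementary amenable groups \cite{Ch}; see also \cite{W}.

\medskip

(ii) It holds for word hyperbolic groups, by a theorem of Akhmedov \cite{Ak}.

\medskip

(iii) It holds for acylindrically hyperbolic groups, one-relator groups and two-dimensional Artin groups, by work of MacManus and Mineh \cite{MM}.

\medskip

Chou \cite{Ch} and Ornstein and Weiss \cite{OW} asked whether every countable group has $(P)$. The natural test cases are the groups with no finite quotients and no free subgroups, such as Tarski monsters, and the free Burnside groups $B(m,n)$, which are not residually finite for large $n$. The arguments for (i) need quotients or a local structure that these groups lack. The arguments for (ii) and (iii) add to the given set one loxodromic element, which a torsion group does not have. Example 2 shows that adding one element cannot always suffice there.

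\medskip

In this paper we prove $(P)$ for these test cases, and for every group that contains one of them. We then prove it for all locally graded groups, and we show that if the answer to the question is negative, then some finitely generated simple group is a counterexample. We do not settle the question for all groups.

\medskip

In place of hyperbolicity we use a condition on words. A {\em $t$-th power} in a word is a subword of the form $v^t$ with $v$ non-empty. Let us call $a,b\in\Gamma$ a {\em Thue pair} if every non-empty reduced word in $a^{\pm1},b^{\pm1}$ that equals $1$ in $\Gamma$ contains a sixth power. If a homomorphism sends $a,b$ to a Thue pair, then $a,b$ is itself a Thue pair. A basis of a free subgroup of rank two is trivially a Thue pair, so the result below applies to all acylindrically hyperbolic groups. The point of the definition is that it also holds in groups without free subgroups: it is the property through which Burnside groups and Tarski monsters were proved to be infinite.

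\bigskip

Our main result is the following.

\medskip

{\bf Theorem 1.} {\em Every group containing a Thue pair has property $(P)$. More precisely, for each $m\geq1$ there is a number $n_0(m)$, independent of the group, such that in such a group every $m$-element subset lies in a tile of cardinality $n$ for every $n\geq n_0(m)$.}

\medskip

The tile will be a translate of $A\cup hK$. Here $K$ is the given set, $A$ is a large set of words in the Thue pair, and $h$ is one more such word. The tiling is produced by compactness, and no metric on $\Gamma$ is involved. We first list the known results that we use.

\medskip

{\bf Proposition 1.} a) (Thue, Morse--Hedlund; see \cite{AlS}.) The Thue--Morse word, an infinite word in $a,b$, contains no cube. Each of its finite subwords occurs in it infinitely often, and it has at least $r$ different subwords of length $r$ for each $r\geq 1$.

b) (The Lov\'asz Local Lemma; see \cite[Chapter 5]{AS}.) Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose that each event has probability at most $\rho$ and shares variables with at most $D$ events, itself included. If $e\rho D\leq1$, then with positive probability none of the events occurs.

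c) (Adian \cite{Ad}, see also \cite[Proposition 1.4]{CH}; Lysenok \cite{Ly}.) Let $m\geq2$. Suppose that $n\geq665$ is odd, or that $n\geq8000$ is divisible by $16$. Then every non-empty reduced word in the free generators that equals $1$ in $B(m,n)$ contains a sixth power.

d) (Olshanskii \cite{Ol}.) The conclusion of c) also holds in the groups defined by graded presentations satisfying condition $R$ of \cite[\S25]{Ol}. These include the Tarski monsters, periodic and torsion-free, of \cite[\S\S27--28]{Ol}. \ $\square$

\medskip

Parts c) and d) are weak forms of the cited results, which give much higher powers. Part d) is the step by which these groups are shown to be infinite in \cite[Theorem 26.1]{Ol}. By \cite[Corollary 22.2 and Theorem 22.2]{Ol}, a reduced diagram for a relation has a cell with a long contiguity submap of rank $0$ to the boundary, and this is a long periodic subword of the relation. Parts c) and d) are used only in Corollary 1.

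\bigskip

We begin by passing from two letters to many. Let $X\subset\Gamma$. A {\em string} is a finite sequence of elements of $X$, regarded as a word over the alphabet $X$. For a string $\sigma=(x_1,\dots,x_{2n})$ of even length, put
$$[\sigma]=x_1^{-1}x_2x_3^{-1}x_4\cdots x_{2n-1}^{-1}x_{2n}\in\Gamma.$$
Call a string {\em good} if its consecutive letters are distinct and it contains no fifth power. A string of length at most $9$ whose consecutive letters are distinct is automatically good. Call $X$ {\em loose} if $[\sigma]\neq1$ for every non-empty good string $\sigma$ of even length. Subsets of loose sets are loose.

\medskip

{\bf Lemma 1.} {\em A group with a Thue pair $a,b$ contains a loose set of every finite cardinality $r\geq 1$.}

\medskip

{\bf Proof.} Take distinct subwords $P_1,\dots,P_r$ of the Thue--Morse word, each of length $r$. Each $P_i$ occurs infinitely often. So we can choose subwords $W_1,\dots,W_r$ such that $W_i$ begins and ends with $P_i$ and
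$$|W_1|>2r,\qquad |W_{i+1}|>|W_i|+2r.$$
For $i\neq j$, any common prefix or common suffix of $W_i$ and $W_j$ is shorter than $r$.

\medskip

Let $(i_1,\dots,i_{2n})$ be a non-empty good string of indices, and let $W$ be the reduced form of $W_{i_1}^{-1}W_{i_2}\cdots W_{i_{2n-1}}^{-1}W_{i_{2n}}$. In the reduction each factor loses fewer than $r$ letters at each end. Hence $W$ consists of $2n$ non-empty blocks, made alternately of negative and of positive letters. A block coming from $W_i$ has length in the interval $(|W_i|-2r,|W_i|]$. These intervals are disjoint, so the length of a block determines its index.

\medskip

Suppose that $W$ contains $v^6$. If all letters of $v$ have the same sign, then $v^6$ lies in one block. This is impossible, because the $W_i$ contain no cubes. So $v$, read cyclically, has $2q$ changes of sign for some $q\geq1$. Then $v^6$ has at least $12q-1$ changes of sign, and between them lie at least $12q-2\geq10q$ consecutive whole blocks of $W$. The lengths of these blocks, and therefore their indices, repeat with period $2q$. Thus $(i_1,\dots,i_{2n})$ contains a fifth power, a contradiction.

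\medskip

So $W$ is a non-empty reduced word without sixth powers, and $W\neq1$ in $\Gamma$. The case $n=1$ shows that $W_1,\dots,W_r$ represent distinct elements, and the general case shows that they form a loose set. \ $\square$

\bigskip

Let $A$ be a finite loose set. The translates of $A$ through a point $u$ are the sets $ux^{-1}A$ with $x\in A$. Let $U\subset\Gamma$ be finite and let $u\in U$. We say that $x\in A$ is {\em tied at $u$ in $U$} if
$$ux^{-1}yz^{-1}w\in U\setminus\{u\}\quad\text{for some } y,z,w\in A\text{ with } y\neq x.$$
Equivalently, $ux^{-1}A\setminus\{u\}$ meets a translate of $A$ that passes through another point of $U$.

\medskip

The next lemma plays the role that thin triangles play in \cite{Ak}. Its proof uses Rosenfeld's method of counting power-free words \cite{R}. The closest earlier statement is due to Cascioli, Shepherd and Tent \cite[Lemma 6.2]{CST}. By a count of this kind they show that if all relations contain fifth powers, then every finite subgraph of the Cayley graph has a vertex of degree at most two. Here we need a version in which we control only the first letter of each step.

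\medskip

{\bf Lemma 2.} {\em Every non-empty finite set $U\subset\Gamma$ has a point at which at most four letters of $A$ are tied in $U$.}

\medskip

{\bf Proof.} Suppose not, and fix five tied letters at each $u\in U$. For each such letter $x$, take $y,z,w$ as in the definition, and define a string $\sigma(u,x)$ as follows.

\begin{itemize}
\item If $z=w$, put $\sigma(u,x)=(x,y)$.
\item If $z\neq w$ and $y=z$, put $\sigma(u,x)=(x,w)$. Here $w\neq x$, because $ux^{-1}w\neq u$.
\item Otherwise put $\sigma(u,x)=(x,y,z,w)$.
\end{itemize}

In all cases $\sigma(u,x)$ has length $2$ or $4$ and begins with $x$, its consecutive letters are distinct, and $u[\sigma(u,x)]\in U$.

\medskip

A {\em move} from $u$ consists of choosing one of the five letters $x$ at $u$, writing down $\sigma(u,x)$, and going to $u[\sigma(u,x)]$. Fix a starting point in $U$. Call a sequence of moves from this point {\em good} if the whole string written down is good. Let $g_n$ be the number of good sequences of $n$ moves, so that $g_0=1$. We claim that
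\begin{equation}\label{count}
g_{n+1}\geq4g_n-(g_n+g_{n-1}+\dots+g_0).
\end{equation}

A good sequence of $n$ moves can be continued in at least four ways by a move whose first letter differs from the last letter written. Suppose that such a continuation is not good. Then its string contains a fifth power $v^5$ whose last letter is written during the last move, say in position $E$. Put $p=|v|$. Since $5p\leq4(n+1)$, we have $p\leq n+1$.

The last move begins in one of the positions $E-3,\dots,E$, and each move writes at most four letters. Hence each of the last $p$ moves begins in a position between $E-4p+1$ and $E$. The letter in any such position equals the letter $p$ positions earlier. A move is determined by its starting point and its first letter. Therefore the last $p$ moves can be recovered, one after another, from $p$ and the first $n+1-p$ moves. The latter form a good sequence, so at most $g_{n+1-p}$ continuations fail with a given $p$. Summing over $p$ proves \eqref{count}.

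\medskip

If $g_{j+1}\geq2g_j$ for all $j<n$, then the bracket in \eqref{count} is at most $2g_n$, and so $g_{n+1}\geq2g_n$. By induction $g_n>0$ for all $n$. A good sequence of $|U|$ moves visits some point twice. The moves between the two visits write a non-empty good string $\sigma$ of even length with $[\sigma]=1$. This contradicts the looseness of $A$. \ $\square$

\bigskip

The last lemma is a criterion for being a tile, valid in any group. It says that two independent ways of covering each point are enough.

\medskip

{\bf Lemma 3.} {\em Let $T\subset\Gamma$ be finite and non-empty. Suppose that for every finite $U\subset\Gamma$ one can assign to each $u\in U$ two left translates $T_u^1,T_u^2$ of $T$ containing $u$, in such a way that the $2|U|$ sets $T_u^i\setminus\{u\}$ are pairwise disjoint. Then $T$ is a tile.}

\medskip

{\bf Proof.} Fix $U$ and an assignment, and let $V\subset U$ be non-empty. The $2|V|$ disjoint sets $T_u^i\setminus\{u\}$ with $u\in V$ cannot all meet $V$, so one of them misses $V$. Apply this to $V=U$, remove the corresponding point, and repeat. Reversing the order of removal, we get an enumeration $u_1,\dots,u_N$ of $U$ and translates $T_j\in\{T_{u_j}^1,T_{u_j}^2\}$ such that $T_j\setminus\{u_j\}$ contains none of $u_1,\dots,u_j$.

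\medskip

For $j=1,\dots,N$ in turn, keep $T_j$ if and only if $u_j$ lies in no translate kept so far. The kept translates cover $U$. Suppose that $i<j$ and both $T_i$ and $T_j$ are kept. Then $u_j\notin T_i$, and $T_j\setminus\{u_j\}$ misses both $u_i$ and $T_i\setminus\{u_i\}$. Hence $T_i\cap T_j=\emptyset$.

\medskip

Let $\mathcal C_U$ be the family of sets $C\subset\Gamma$ such that the translates $cT$, $c\in C$, are pairwise disjoint and cover $U$. We have shown that $\mathcal C_U\neq\emptyset$. It is closed in the compact space $\{0,1\}^\Gamma$, because $T$ is finite. Also $\mathcal C_{U\cup U'}=\mathcal C_U\cap\mathcal C_{U'}$. So some $C$ belongs to every $\mathcal C_U$, and this $C$ is the set of centers of a tiling. \ $\square$

\bigskip

{\bf Proof of Theorem 1.} Let $K\subset\Gamma$ have $m\geq1$ elements. For an integer $k\geq 6$ put
$$d=m^2+m+1,\qquad s=\left\lceil\frac{k-4}{d^2}\right\rceil,$$
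$$\rho=2\exp\left(-\frac{\lfloor s/2\rfloor}{3d}\right),\qquad D=kd\big(1+(k+m)m\big).$$
As $k\to\infty$ with $m$ fixed, $\rho$ decays exponentially while $D$ grows polynomially. So there is $k_0(m)\geq6$ such that $e\rho D\leq1$ for all $k\geq k_0(m)$. Fix such a $k$. We will find a tile with $k+m$ elements that contains $K$. The theorem then holds with $n_0(m)=k_0(m)+m$.

\medskip

{\em Choice of the tile.} By Lemma 1 there is a loose set $X$ with $k+km+k^4m+1$ elements. Let $A\subset X$ have $k$ elements. We claim that some $h\in X\setminus A$ satisfies $hK\cap A=\emptyset$ and
\begin{equation}\label{generic}
x^{-1}h\kappa y^{-1}\neq x'^{-1}h\kappa y'^{-1}
\end{equation}
for all $\kappa\in K$ and all $x,x',y,y'\in A$ with $x\neq x'$.

The first requirement excludes at most $km$ values of $h$. Equality in \eqref{generic} can be rewritten as
$$h^{-1}x'x^{-1}h=\kappa y'^{-1}y\kappa^{-1}.$$
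If two distinct elements $h,h'\in X\setminus A$ satisfied this for the same $(x,x',y,y',\kappa)$, we would have
$$h^{-1}x'x^{-1}h\,h'^{-1}x\,x'^{-1}h'=1.$$
This is impossible, since the string $(h,x',x,h,h',x,x',h')$ is good. So \eqref{generic} excludes at most $k^4m$ values of $h$, and the claim follows.

\medskip

Put $T=A\sqcup hK$. We will verify the hypothesis of Lemma 3 for $T$. Then $h^{-1}T$ is a tile with $k+m$ elements that contains $K$.

\medskip

{\em Options.} Let $U\subset\Gamma$ be finite. Applying Lemma 2 repeatedly, we enumerate $U$ as $u_1,\dots,u_N$ so that at most four letters are tied at $u_j$ in $\{u_1,\dots,u_j\}$. An {\em option at $u_j$} is a pair $o=(u_j,x)$, where $x\in A$ is not one of these letters. Each point of $U$ has at least $k-4$ options. For an option $o=(u,x)$ put
$$c(o)=ux^{-1},\qquad B(o)=c(o)(A\setminus\{x\}),\qquad R(o)=c(o)hK.$$
The translate $c(o)T$ contains $u$, and $c(o)T\setminus\{u\}=B(o)\sqcup R(o)$.

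\medskip

The sets $B(o)$ are pairwise disjoint. Indeed, let $o=(u_j,x)$ and $o'=(u_i,x')$ be distinct options with $i\leq j$, and suppose that
$$u_jx^{-1}y=u_ix'^{-1}y'\quad\text{with } y\in A\setminus\{x\},\ y'\in A\setminus\{x'\}.$$
If $i<j$, then $u_jx^{-1}yy'^{-1}x'=u_i$. So $x$ is tied at $u_j$ in $\{u_1,\dots,u_j\}$, contrary to the definition of an option. If $i=j$, then $x\neq x'$ and hence $y\neq y'$. So $(x,y,y',x')$ is a good string with $x^{-1}yy'^{-1}x'=1$, which is also impossible.

It follows that distinct options have distinct centers $c(o)$. Otherwise $B(o)$ and $B(o')$ would be two $(k-1)$-element subsets of the same $k$-element set, and they would meet.

\medskip

{\em Conflicts.} It remains to deal with the sets $R(o)$. Let $\mathcal N(o)$ consist of $o$ and of all options $o'$ such that $R(o)$ meets $B(o')\cup R(o')$. We need three bounds.

\medskip

(a) {\em Each $\mathcal N(o)$ has at most $d$ elements.}

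Each of the $m$ points of $R(o)$ lies in at most one set $B(o')$. Since the centers are distinct, it lies in at most $m$ sets $R(o')$. So $|\mathcal N(o)|\leq1+m(1+m)=d$.

\medskip

(b) {\em For each option $o'$ and each $u\in U$, at most $d$ options $o$ at $u$ satisfy $o'\in\mathcal N(o)$.}

One of them may be $o'$ itself. If $R(o)$ meets $R(o')$, then $c(o)\in c(o')hKK^{-1}h^{-1}$, which leaves at most $m^2$ possibilities. If $o=(u,x)$ and $R(o)$ meets $B(o')$, then $x^{-1}h\kappa y^{-1}=u^{-1}c(o')$ for some $\kappa\in K$ and $y\in A$. By \eqref{generic}, each $\kappa$ allows at most one $x$, which leaves at most $m$ possibilities.

\medskip

(c) {\em For each option $o'$, at most $1+(k+m)m$ options $o$ in all satisfy $o'\in\mathcal N(o)$.}

Indeed, either $o=o'$ or $c(o)\in c(o')TK^{-1}h^{-1}$.

\medskip

Let $o$ be an option at $u$. By (a) and (b), the set $\mathcal N(o)$ meets $\mathcal N(o'')$ for at most $d^2$ options $o''$ at $u$, counting $o$ itself. Choosing greedily, we find at each $u\in U$ a family $\mathcal O_u$ of $s$ options whose sets $\mathcal N(o)$ are pairwise disjoint.

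\medskip

{\em A random selection.} Mark each option independently with probability $1/d$. Call $o$ {\em clean} if it is marked and no other member of $\mathcal N(o)$ is marked. By (a), the probability that $o$ is clean is at least
$$\frac1d\left(1-\frac1d\right)^{d-1}\geq\frac1{3d}.$$
For the different $o\in\mathcal O_u$ these events are independent, since the sets $\mathcal N(o)$ are disjoint.

Let $\mathcal E_u$ be the event that $\mathcal O_u$ contains fewer than two clean options. Split $\mathcal O_u$ into two parts, each with at least $\lfloor s/2\rfloor$ elements. If $\mathcal E_u$ occurs, then one of the parts has no clean option. Hence
$$\Pr(\mathcal E_u)\leq2\left(1-\frac1{3d}\right)^{\lfloor s/2\rfloor}\leq\rho.$$
By (a), the event $\mathcal E_u$ depends on the marks of at most $kd$ options. By (c), each mark is used by at most $1+(k+m)m$ of the events. So $\mathcal E_u$ shares variables with at most $D$ events. By the Local Lemma, there is a marking in which every $u\in U$ has two clean options.

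\medskip

Choose two clean options at each $u$, and let $o\neq o'$ be any two of the chosen options. Since $o$ is clean and $o'$ is marked, $o'\notin\mathcal N(o)$. Thus $R(o)$ misses $B(o')\cup R(o')$. In the same way $R(o')$ misses $B(o)$, and we already know that $B(o)\cap B(o')=\emptyset$. So the $2|U|$ sets $B(o)\cup R(o)$ are pairwise disjoint. The translates $c(o)T$ therefore satisfy the hypothesis of Lemma 3, and $T$ is a tile. \ $\square$

\bigskip

{\bf Corollary 1.} {\em The following groups have property $(P)$, and they have tiles of every sufficiently large cardinality:

a) the free Burnside groups $B(m,n)$ with $m\geq2$, for all odd $n\geq665$ and for all $n\geq8000$;

b) the Tarski monsters, periodic and torsion-free, of \cite[\S\S27--28]{Ol};

c) every group having a subgroup that maps onto a group from a) or b).}

\medskip

{\bf Proof.} By parts c) and d) of Proposition 1, two of the defining generators form a Thue pair in case b). The same is true in case a) when $n$ is odd or divisible by $16$. If $n\geq8000$ is not divisible by $16$, then its odd part $n'$ is at least $1000$, and $B(m,n)$ maps onto $B(m,n')$. Thue pairs lift along surjective homomorphisms, which settles this case and also case c). Now apply Theorem 1. \ $\square$

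\medskip

For instance, a monster of exponent $p$ from b) has tiles whose cardinality is prime to $p$. Case c) includes the finitely presented non-amenable groups without free subgroups of Olshanskii and Sapir \cite{OS}, since these contain free Burnside groups of large odd exponent.

\bigskip

Our second result allows Theorem 1 to be combined with (i) locally. Its proof is Chou's construction for extensions \cite{Ch}, with one further observation: the set that has to be covered in the kernel is smaller than the original set. We can therefore argue by induction on cardinality, and need no hypothesis on the kernel.

\medskip

{\bf Theorem 2.} {\em Suppose that every non-trivial finitely generated subgroup of $\Gamma$ has a non-trivial quotient with property $(P)$. Then $\Gamma$ has property $(P)$.}

\medskip

{\bf Proof.} We show by induction on $|K|$ that every finite set $K\subset\Gamma$ with $1\in K$ lies in a tile of the subgroup $M=\langle K\rangle$. This is clear if $K=\{1\}$.

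\medskip

Let $|K|\geq2$. Let $\pi:M\to Q$ be a surjection onto a non-trivial group with $(P)$, and let $N$ be its kernel. Take a tiling $Q=\bigsqcup_{c\in C}cS$ with $\pi(K)\subset S$. Choose a lift $\tilde c\in M$ of each $c\in C$ and a lift $g_t\in M$ of each $t\in S$, taking $g_t\in K$ whenever $t\in\pi(K)$. Put
$$K'=\{\kappa g_{\pi(\kappa)}^{-1}:\kappa\in K\}\subset N.$$
The set $\pi(K)$ contains $1$ and generates $Q$, so it has at least two elements. Each element $\kappa=g_t$ with $t\in\pi(K)$ contributes the identity to $K'$. Hence $1\in K'$ and $|K'|<|K|$.

By induction, $K'$ lies in a tile $T'$ of $\langle K'\rangle$. Then $T'$ also tiles $N$, say $N=\bigsqcup_{c'\in C'}c'T'$. The set $T=\bigsqcup_{t\in S}T'g_t$ contains $K$. For each $c\in C$ we have
$$\bigsqcup_{c'\in C'}\tilde c\,c'T=\bigsqcup_{t\in S}\tilde c\,Ng_t=\pi^{-1}(cS).$$
These sets partition $M$, so $T$ is a tile of $M$. \ $\square$

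\bigskip

Recall that a group is {\em locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient.

\medskip

{\bf Corollary 2.} {\em a) Every locally graded group has property $(P)$. In particular, so does every locally indicable group.

b) If some group fails $(P)$, then some infinite finitely generated simple group fails $(P)$. In such a group, every two elements satisfy a non-empty reduced relation that contains no sixth power.}

\medskip

{\bf Proof.} A finite group is a tile of itself, so a) follows from Theorem 2.

If $\Gamma$ fails $(P)$, then by Theorem 2 it has a non-trivial finitely generated subgroup all of whose non-trivial quotients fail $(P)$. By Zorn's lemma, one of these quotients is simple. It is infinite, and by Theorem 1 it has no Thue pair. \ $\square$

\medskip

Bi-orderable groups are locally indicable. So part a) applies to Thompson's group $F$ and to Monod's groups of piecewise projective homeomorphisms of the line \cite{Mo}.

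\bigskip

We end with a remark on what is left. Corollaries 1 and 2 cover the non-amenable groups without free subgroups found by Olshanskii, Adian, Olshanskii--Sapir and Monod. They do not cover all non-amenable groups, since we have no way to produce loose sets from non-amenability alone. Moreover, the hypothesis of Lemma 3 gives $|UT^{-1}T|\geq2(|T|-1)|U|$ for every finite $U$, so for $|T|\geq 2$ it never holds in an amenable group. Infinite finitely generated simple amenable groups therefore need a different method, and so does Weiss's question \cite{W} on tiles that are F{\o}lner sets.

\begin{thebibliography}{CST}

\bibitem[Ad]{Ad} S.~I.~Adian, {\em The Burnside problem and identities in groups}, Springer, 1979.

\bibitem[Ak]{Ak} A.~Akhmedov, {\em Big tiles in hyperbolic groups}, arXiv:2309.02607.

\bibitem[AlS]{AlS} J.-P.~Allouche and J.~Shallit, {\em Automatic sequences}, Cambridge University Press, 2003.

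\bibitem[AS]{AS} N.~Alon and J.~H.~Spencer, {\em The probabilistic method}, 4th edition, Wiley, 2016.

\bibitem[CST]{CST} A.~Cascioli, S.~Shepherd and K.~Tent, {\em A new proof of nonamenability for free Burnside groups of odd exponent}, arXiv:2611.16826.

\bibitem[Ch]{Ch} C.~Chou, {\em Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem[CH]{CH} R.~Coulon and A.~Hilion, {\em Growth and order of automorphisms of free groups and free Burnside groups}, arXiv:1309.3981.

\bibitem[Ly]{Ly} I.~G.~Lysenok, {\em Infinite Burnside groups of even exponent}, Izv. Math. 60 (1996), 453--654.

\bibitem[MM]{MM} J.~MacManus and L.~Mineh, {\em Tiling in some nonpositively curved groups}, arXiv:2401.09545.

\bibitem[Mo]{Mo} N.~Monod, {\em Groups of piecewise projective homeomorphisms}, Proc. Natl. Acad. Sci. USA 110 (2013), 4524--4527.

\bibitem[Ol]{Ol} A.~Yu.~Olshanskii, {\em Geometry of defining relations in groups}, Kluwer, 1991.

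\bibitem[OS]{OS} A.~Yu.~Olshanskii and M.~V.~Sapir, {\em Non-amenable finitely presented torsion-by-cyclic groups}, Publ. Math. IH\'ES 96 (2002), 43--169.

\bibitem[OW]{OW} D.~Ornstein and B.~Weiss, {\em Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem[R]{R} M.~Rosenfeld, {\em Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. 27 (2020), P3.43.

\bibitem[W]{W} B.~Weiss, {\em Monotileable amenable groups}, in: Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001, 257--262.

\end{thebibliography}

\end{document}
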